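\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ULC}{\textsc{Unique Label Cover}}

\begin{document}
\title{LP-branching on Flats and the Parameterized Complexity of\\ Unique Label Cover over Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \ULC{} one must delete at most $p$ vertices or edges so that a system of permutation constraints on a label set $\Sigma$ becomes satisfiable. Iwata, Wahlstr\"om and Yoshida solved it by LP-branching in time $O^*(|\Sigma|^{2p})$, and in time $O^*(4^p)$ for \textsc{Group Feedback Vertex Set}, the case where the permutations form a regular group. For unrestricted permutations it is W[1]-hard in $p$. We determine what happens between these extremes.

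We give a deterministic algorithm with running time $O^*((9h)^{2p})$, where $h$ is the length of the longest chain of nonempty fixed-point sets of the group $\Gamma$ of permutations. The label set may be infinite and given by an oracle, and for finite groups $h\le\log_2|\Gamma|+1$. Conversely, over \emph{every} transitive group $\Gamma$, the problem with budget $4m$ encodes all binary CSPs with $m$ constraints and domain size up to $(\log|\Gamma|)^{1/4}/\mathrm{polylog}\,|\Sigma|$.

For transitive groups the complexity is therefore decided by the order of the group. The problem is FPT in $p$ alone if $|\Gamma|\le 2^{|\Sigma|^{o(1)}}$, and W[1]-hard under non-uniform reductions if $|\Gamma|\ge 2^{|\Sigma|^{\Omega(1)}}$. We also obtain a single-exponential algorithm for almost consistent systems of two-variable linear equations over any field.
\end{abstract}

\section{Introduction}

Half-integral relaxations are behind many of the fastest FPT algorithms for separation problems. An LP-branching algorithm accepts the integral part of a relaxed optimum, branches on a vertex at the border of that part, and measures its progress by the rise of the LP value. The method was developed for \textsc{Multiway Cut}~\cite{Guillemot,CPPW} and \textsc{Vertex Cover}. Iwata, Wahlstr\"om and Yoshida~\cite{IWY} showed that it extends to systems of permutation constraints. This paper asks how far that extension reaches when the number of labels is not a parameter.

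\subsection{Labels and groups}

The two main algorithms of~\cite{IWY} concern the same problem. Each edge of a graph carries a permutation of a label set $\Sigma$, and we wish to delete $p$ vertices so that the rest has a consistent labelling. For arbitrary permutations this is \ULC, and the running time is $O^*(|\Sigma|^{2p})$. Some dependence of this kind is necessary, since the problem is W[1]-hard parameterized by $p$~\cite{Chitnis}. If the permutations are the translations of a group acting on itself, the problem is \textsc{Group Feedback Vertex Set}, and the running time is $O^*(4^p)$ however large the group is.

The difference comes from a single step. LP-branching has to guess the label of the first vertex in each component of the solution. When a group acts on itself, all guesses are equivalent. For other actions they are not, even when the action is as simple as that of the affine maps of a line. That case was shown to be FPT by Dabrowski et al.~\cite{DJOOW23} with a considerably more involved algorithm. We know of no general criterion saying for which groups the guess can be avoided.

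\subsection{Our results}

Let a group $\Gamma$ act on a set $\Sigma$. A \emph{flat} is the set of common fixed points of some subset of $\Gamma$. The \emph{height} of the action is the largest number of sets in a chain of nonempty flats. It is $1$ for a group acting on itself, $2$ for the affine maps of a line, $d$ for $\mathrm{GL}_d$ acting on nonzero vectors, and $|\Sigma|-1$ for the symmetric group. Our first result replaces the number of labels by the height.

\begin{theorem}\label{thm:alg}
Over an action of height at most $h$, the vertex- and edge-deletion versions of \ULC{} can be solved deterministically in time $O^*((9h)^{2p})$, even if the action is given by an oracle. If the permutations are listed explicitly and generate the group $\Gamma$, one may take $h=\lfloor\log_2|\Gamma|\rfloor+1$.
\end{theorem}

Up to the constants, this contains both algorithms of~\cite{IWY}. Our second result shows that a dependence on $\log|\Gamma|$ is forced for every transitive group, and not only for the symmetric groups.

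\begin{theorem}\label{thm:hard}
There is a constant $c>0$ with the following property. Let $\Gamma$ be a transitive permutation group on $n\ge2$ labels. There is a list of at most $n$ elements of $\Gamma$ such that, given the list, any binary CSP instance with $m$ constraints and domain size at most $c\,(\log|\Gamma|/\log^3 n)^{1/4}$ reduces in polynomial time to either version of \ULC{} over $\Gamma$ with $p=4m$.
\end{theorem}

Together these give a classification. For a class $\mathcal G$ of permutation groups, let $\mathrm{ULC}(\mathcal G)$ be either version of the problem, restricted to instances whose permutations all lie in one member of $\mathcal G$. The label set is part of the input and the parameter is $p$.

\begin{theorem}\label{thm:class}
Let $\mathcal G$ be a class of finite transitive permutation groups.
\begin{enumerate}
\item If the members of degree $n$ have order at most $2^{n^{o(1)}}$, then $\mathrm{ULC}(\mathcal G)$ can be solved in time $f(p)$ times a polynomial in the input size, for some function $f$.
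\item If for every $N$ some member has degree at most $N^{O(1)}$ and order at least $2^N$, then $\mathrm{ULC}(\mathcal G)$ is W[1]-hard under reductions with polynomial advice.
\end{enumerate}
\end{theorem}

For example, the problem is FPT for affine and projective groups of any dimension. It is hard for the metabelian groups $\mathbb Z_2\wr\mathbb Z_t$. For $S_t$ acting on $k$-subsets with $k\le t/2$, it is hard for each fixed $k$ and FPT if $k$ tends to infinity with $t$. Consequences for infinite label sets are given in Section~\ref{sec:impl}.

The algorithm never guesses a label. It keeps a flat $F$ known to contain the label of a root vertex, and solves an LP that treats the root as a generic point of $F$. This LP is not a relaxation of the problem, and its value can exceed the optimum. We show that it still has a form of persistence. We also show that once its value exceeds the local budget by a factor $h$, the dual solution yields a smaller flat without any branching. The search tree has depth $O(h^2p)$, but each of its paths contains at most $p$ deletions, and this bounds its size.

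The results have limits. The constant in Theorem~\ref{thm:alg} is worse than that of~\cite{IWY} for regular groups. Theorem~\ref{thm:class} does not classify intransitive groups, or classes whose large members are very sparse. It is asked in~\cite{IWY} whether a running time of $O^*(C^p|\Sigma|^{o(p)})$, for a constant $C$, would contradict the Exponential Time Hypothesis. We do not answer this. We show only that such an algorithm would give a corresponding one for binary CSPs with few constraints (Section~\ref{sec:helly}). None of our statements relies on that hypothesis, a refutation of which has been announced~\cite{ETH}.

\subsection{Related work}

Chitnis et al.~\cite{Chitnis} proved that \ULC{} is FPT in $p+|\Sigma|$ and W[1]-hard in $p$. Our gadget follows their idea of encoding a choice by the position of a cut among nested lists. \textsc{Group Feedback Vertex Set} was studied by Guillemot~\cite{Guillemot} and Cygan et al.~\cite{CPP}.

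For a fixed flat, our LP is the double path system of~\cite{IWY} with group elements replaced by cosets. Iwata, Yamaguchi and Yoshida~\cite{IYY} study this LP for general 0/1/all constraints, and Wahlstr\"om~\cite{Biased} studies a rooted LP of the same kind for biased graphs. Its half-integrality goes back to Garg et al.~\cite{GVY}, and our exchange argument is modelled on~\cite{Guillemot,CPPW}. Branching on a vertex that is nonzero in every LP optimum is also used by Chu et al.~\cite{Chu}. We reprove what we need. In these works the LP is a lower bound on the optimum and the notion of conflict stays fixed. Here neither is the case.

For two-variable linear equations, Dabrowski et al.~\cite{DJOOW23} give FPT algorithms over Euclidean domains. Their running time over general fields is $2^{O(p\log p)}$ times a polynomial, which is the best bound we know of. Modular equations, where constraints need not be bijections, are treated in~\cite{DJOOW26} and are outside our setting.

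\section{Preliminaries}\label{sec:prel}

\subsection{Group-labelled graphs}

Groups act on the right. A \emph{$\Gamma$-labelled graph} $G$ has an element $\lambda(u,v)\in\Gamma$ on each edge $uv$, with $\lambda(v,u)=\lambda(u,v)^{-1}$. The label $\lambda(P)$ of a walk $P$ is the product of its edge labels in order. A \emph{consistent labelling} is a map $\phi:V(G)\to\Sigma$ with $\phi(v)=\phi(u)\lambda(u,v)$ on every edge. A graph that has one is \emph{satisfiable}. We write $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$, and $A+v$ for $A\cup\{v\}$.

\smallskip
\noindent\fbox{\begin{minipage}{0.98\linewidth}
\ULC{} over $(\Gamma,\Sigma)$\hfill\textbf{Parameter:} $p$\\
\textbf{Input:} A $\Gamma$-labelled graph $G$ and an integer $p$.\\
\textbf{Question:} Is there a set $X$ of at most $p$ vertices such that $G-X$ is satisfiable?
\end{minipage}}
\smallskip

We call such a set $X$ a \emph{solution}. In the edge-deletion version $X$ is a set of edges.

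Loops and parallel edges are allowed in the input. Subdividing every edge twice, with identity labels on two of the three new edges, removes them and changes neither optimum. The edge version then reduces to the vertex version. Replace each original vertex by a clique of $p+1$ twins with identity labels, so that deleting twins is useless. In Sections~\ref{sec:lp} and~\ref{sec:branch} we therefore treat vertex deletion in simple graphs.

Fix a vertex $r$ and a spanning tree of its component, and let $P_v$ be the tree path from $r$ to $v$. The \emph{fundamental walk} of an edge $uv$ consists of $P_u$, the edge $uv$, and $P_v$ reversed. The label of any closed walk at $r$ is the product of the labels of the fundamental walks of its edges. So the component has a consistent labelling with $\phi(r)=\alpha$ if and only if the labels of all fundamental walks fix $\alpha$.

\subsection{Flats and height}

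For $K\subseteq\Gamma$ let $\Fix(K)$ be the set of labels fixed by every element of $K$. For $F\subseteq\Sigma$ let $\Gamma_F$ be the subgroup fixing $F$ pointwise. The \emph{flats} are the sets $\Fix(K)$. They include $\Sigma$ and are closed under intersection. Every flat satisfies $F=\Fix(\Gamma_F)$. Hence a chain of $h$ flats gives a chain of $h$ subgroups, and
\begin{equation}\label{eq:height}
\text{the height is at most }\log_2|\Gamma|+1 .
\end{equation}

In the \emph{oracle model} we are given an upper bound $h$ on the height and can multiply and invert group elements. For a finite list $K$ and an element $g$ we can test whether $\Fix(K)=\emptyset$ and whether $\Fix(K)\subseteq\Fix(g)$. A flat is stored as a list $K$. These tests suffice to decide whether a graph is satisfiable. The notation $O^*$ hides factors polynomial in $h$ and the input size.

For explicit permutations the tests are trivial. The order of the group they generate can be computed in polynomial time~\cite{FHL}. Thus the second sentence of Theorem~\ref{thm:alg} follows from the first and~\eqref{eq:height}.

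\section{An LP for the generic point of a flat}\label{sec:lp}

Throughout this section we fix a graph $G$, a root $r$, a set $U\ni r$ of vertices that may not be deleted, and a nonempty flat $F$.

\subsection{Half-integrality}

A \emph{conflict} is a closed walk at $r$ whose label is not in $\Gamma_F$. For vertex weights $z$, let $z(P)$ be the total weight of the walk $P$, counting vertices with multiplicity. Let $\LP(U,F)$ be the value of
\[
\min\sum_v z_v\qquad\text{s.t.}\qquad z(C)\ge1\ \text{ for every conflict } C,\qquad z\ge0,\qquad z_u=0\ \text{ for } u\in U .
\]
The value is $\infty$ exactly when $G[U]$ contains a conflict.

\begin{definition}
A \emph{region} is a connected set $A\ni r$ such that $G[A]$ contains no conflict and $N(A)\cap U=\emptyset$. A vertex $v\in N(A)$ is \emph{half} if $G[A+v]$ contains no conflict, and \emph{full} otherwise. The \emph{cost} of $A$ counts $\frac12$ for each half vertex and $1$ for each full vertex. A region is \emph{clean} if it has no full vertex, and \emph{optimal} if its cost is $\LP(U,F)$.
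\end{definition}

\begin{lemma}\label{lem:lp}
In polynomial time we can find either a conflict in $G[U]$, or optimal primal and dual solutions of the LP, the latter supported on polynomially many conflicts. Every region has cost at least $\LP(U,F)$. If $z$ is an optimal solution, then the vertices reachable from $r$ by walks of weight zero form an optimal region, and each of its full vertices $v$ has $z_v\ge1$. In particular, a finite $\LP(U,F)$ is a multiple of $\frac12$.
\end{lemma}

\begin{proof}
Given $z\ge 0$ with $z_r=0$, let $D(v)$ be the least weight of a walk from $r$ to $v$, including $v$. Take fundamental walks with respect to a shortest-path tree. Since $\Gamma_F$ is a subgroup, every conflict $C$ has an edge $uv$ whose fundamental walk is a conflict. That walk has weight $D(u)+D(v)\le z(C)$. So it suffices to examine fundamental walks. This is a separation oracle whose constraints have coefficients at most $2$, and the ellipsoid method~\cite{GLS} gives the first statement.

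Let $A$ be a region, and put weight $\frac12$ on its half vertices and $1$ on its full vertices. A closed walk at $r$ of weight less than $1$ meets $N(A)$ at most once, and only in a half vertex $v$. It therefore stays in $A$ or in $A+v$, and is not a conflict. Thus $\cost(A)\ge\LP(U,F)$.

Now let $z$ be optimal. Write $d(v)=D(v)-z_v$, and for $0<\theta<\frac12$ let $A_\theta=\{v:D(v)<\theta\}$. This set is connected and contains $r$. It contains no conflict, since its edges satisfy $D(u)+D(v)<1$. A vertex $v\in N(A_\theta)$ has $d(v)<\theta\le D(v)$, so $z_v>0$ and $v\notin U$. Hence $A_\theta$ is a region. If $v$ is full, then some edge $uv$ with $u\in A_\theta$ has a conflict as its fundamental walk. In that case
\begin{equation}\label{eq:full}
D(v)\ge 1-D(u)>1-\theta .
\end{equation}

We integrate the contribution of $v$ to $\cost(A_\theta)$ over $\theta\in(0,\frac12)$. It is zero if $d(v)\ge\frac12$. It is at most $\frac12z_v$ if $D(v)\le\frac12$, because then $v$ is never full. Otherwise, by~\eqref{eq:full}, it is at most
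\[
\tfrac12\bigl(\tfrac12-d(v)\bigr)+\tfrac12\bigl(D(v)-\tfrac12\bigr)=\tfrac12z_v .
\]
So the average of $\cost(A_\theta)$ is at most $\LP(U,F)$, and $A_\theta$ is optimal for almost every $\theta$. For all small $\theta$ we have $A_\theta=\{v:D(v)=0\}$, so this region is optimal. For a full vertex $v$ of it,~\eqref{eq:full} holds with $D(u)=0$, and $z_v=D(v)\ge1$.
\end{proof}

Call a vertex $v\notin U$ \emph{essential} for $(U,F)$ if $\LP(U+v,F)>\LP(U,F)$.

\begin{lemma}\label{lem:clean}
If $\LP(U,F)$ is finite and no vertex is essential, then in polynomial time we can find a clean optimal region that contains the component of $r$ in $G[U]$.
\end{lemma}

\begin{proof}
For each $v\notin U$ take an optimal solution with $z_v=0$, and let $z$ be their average. (If $U=V(G)$, let $z=0$.) No optimal solution has a coordinate above $1$, so every coordinate of $z$ is below $1$. Apply Lemma~\ref{lem:lp} to $z$.
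\end{proof}

\subsection{Persistence}

Fix integers $p\ge 0$ and $j\ge1$. The following notion is the invariant of our algorithm.

\begin{definition}
A \emph{witness} for $(U,F)$ is a set $X$ of at most $p$ vertices, disjoint from $U$, together with a consistent labelling $\phi$ of $G-X$, such that $\phi(r)\in F$ and the component $E$ of $r$ in $G-X$ satisfies $|N(E)|\le j$.
\end{definition}

The component $E$ may contain conflicts, since its closed walks need only fix the single label $\phi(r)$. Nevertheless, clean regions persist.

\begin{lemma}\label{lem:persist}
If $(U,F)$ has a witness and $A$ is a clean optimal region, then $(U\cup A,F)$ has a witness.
\end{lemma}

\begin{proof}
Let $(X,\phi)$ be a witness, with root component $E$. Let $B$ be the component of $r$ in $G[A]-X$. Then $B\subseteq E$ and $N(B)\subseteq(A\cap X)\cup N(A)$. So $B$ is a region, and it is clean because $A$ is. Optimality of $A$ gives $|N(B)|\ge|N(A)|$. With $R=N(A)\setminus N(B)$, this means
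\begin{equation}\label{eq:exchange}
|R|\le|N(B)\cap A|\le|N(E)\cap A|\le|X\cap A| .
\end{equation}
Put $X'=(X\setminus A)\cup R$. This set avoids $U\cup A$, and $|X'|\le|X|$.

For $v\in A$ define $\phi'(v)=\phi(r)\lambda(P)$, where $P$ is any walk from $r$ to $v$ in $G[A]$. This is well defined and consistent on $A$, since $\phi(r)\in F$ and $G[A]$ contains no conflict. On the other vertices of $G-X'$ let $\phi'=\phi$.

It remains to check the edges from $A$ to a vertex $w\in N(A)\setminus X'$. Such a vertex is not in $X$ and has a neighbour in $B$. As $w$ is half, all edges from $A$ demand the same label at $w$. As $\phi'=\phi$ on $B$, that label is $\phi(w)$. Thus $\phi'$ is consistent on $G-X'$, and $\phi'(r)=\phi(r)$.

The vertices $w$ just considered all lie in $E$. So the component $E'$ of $r$ in $G-X'$ is contained in $A\cup E$. A vertex of $N(E')\setminus R$ lies in $X\setminus A$ and has a neighbour in $B$ or in $E\setminus A$. Hence $N(E')\subseteq R\cup(N(E)\setminus A)$, and~\eqref{eq:exchange} gives $|N(E')|\le|N(E)|\le j$.
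\end{proof}

\subsection{Shrinking the flat}

A large LP value does not show that there is no witness. It shows that $F$ can be made smaller.

\begin{lemma}\label{lem:shrink}
If $\LP(U,F)>jh$, then in polynomial time we can find a conflict $C$ such that $\lambda(C)$ fixes $\phi(r)$ for every witness $(X,\phi)$.
\end{lemma}

\begin{proof}
A closed walk at $r$ that avoids $N(E)$ lies in $E$, so its label fixes $\phi(r)$. If the LP value is infinite, we may therefore return any conflict in $G[U]$.

Otherwise take an optimal dual solution. It gives weights $y_C\ge0$ to conflicts, of total more than $jh$, such that the conflicts through any vertex outside $U$ have total weight at most $1$. For a set $\mathcal B$ of conflicts, let $F(\mathcal B)$ be the set of labels in $F$ fixed by $\lambda(C)$ for all $C\in\mathcal B$.

Repeat the following while the set $\mathcal P$ of conflicts of positive weight is nonempty. Choose $\mathcal B\subseteq\mathcal P$ with $F(\mathcal B)=F(\mathcal P)$, by adding conflicts one at a time so that each makes the flat strictly smaller. Then $1\le|\mathcal B|\le h$. Subtract the least weight $\varepsilon$ in $\mathcal B$ from every member of $\mathcal B$. Each round removes a conflict from $\mathcal P$. Let $\mathcal B_1,\dots,\mathcal B_s$ be the chosen sets and $\varepsilon_1,\dots,\varepsilon_s$ the amounts subtracted. We return any $C\in\mathcal B_s$.

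Round $i$ removes total weight at most $h\varepsilon_i$, so $\sum_i\varepsilon_i>j$. Consider a witness. The conflicts that meet $N(E)$ have total initial weight at most $|N(E)|\le j$. So in some round $i$, no member of $\mathcal B_i$ meets $N(E)$, and then $\phi(r)\in F(\mathcal B_i)$. The conflict $C$ had positive weight in that round, so $\lambda(C)$ fixes every label in $F(\mathcal B_i)$.
\end{proof}

\section{The branching algorithm}\label{sec:branch}

\subsection{Description}

We describe a nondeterministic algorithm, all of whose runs will be tried. To \emph{branch on} a vertex means to choose between two answers. The answer \emph{delete} removes the vertex from $G$ and decreases $p$ by one. The answer \emph{keep} adds it to $U$. A run is abandoned if $p$ becomes negative or $F$ becomes empty.

If $G$ is satisfiable, the algorithm accepts. Otherwise it picks a vertex $r$ in an unsatisfiable component, sets $U=\emptyset$, and branches on $r$. If $r$ is deleted, it starts again. If $r$ is kept, it chooses an integer $j\ge1$, sets $F=\Sigma$, and begins a \emph{phase}. A phase repeatedly applies the first of the following rules that applies. We write $S$ for the component of $r$ in $G[U]$.

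\begin{enumerate}
\item If $\LP(U,F)>jh$, take the conflict $C$ from Lemma~\ref{lem:shrink} and replace $F$ by $F\cap\Fix(\{\lambda(C)\})$.
\item If some vertex is essential for $(U,F)$, branch on it.
\item If $N(S)=\emptyset$, end the phase and start again with the current $G$ and $p$.
\item Pick $u\in N(S)$. If some vertex is essential for $(U+u,F)$, branch on $u$. Otherwise apply Lemma~\ref{lem:clean} to $(U+u,F)$, and add the resulting region to $U$.
\end{enumerate}

Every rule takes polynomial time. Rule~1 applies at most $h$ times in a phase, and Rules~2 and~4 delete a vertex or enlarge $U$. When Rule~3 applies, $S$ is a component of $G$ without conflicts and $F\ne\emptyset$, so $S$ is satisfiable and is not picked again. Hence each run takes polynomial time. An accepting run has deleted at most the allowed number of vertices, and these form a solution.

\subsection{Analysis}

\begin{lemma}\label{lem:run}
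On a yes-instance with budget $p$ there is an accepting run in which the chosen integers $j$ sum to at most $p$ and the answer keep is given at most $12h^2p$ times.
\end{lemma}

\begin{proof}
We choose the answers so that the current instance remains a yes-instance. If every solution contains $r$, we delete $r$. Otherwise we keep $r$. We then let $j$ be the least value of $|N(E)|$ over all solutions avoiding $r$, where $E$ is the component of $r$ after the solution is removed. We have $j\ge1$, because the component of $r$ in $G$ is unsatisfiable. So $(\{r\},\Sigma)$ has a witness.

We maintain a witness throughout the phase. When branching on a vertex, we delete it if the current witness contains it and keep it otherwise. Rule~1 preserves the witness by Lemma~\ref{lem:shrink}. In Rule~4 the vertex $u$ is not essential, so $\LP(U+u,F)=\LP(U,F)$. The region added there is therefore also a clean optimal region for $(U,F)$, and Lemma~\ref{lem:persist} applies. So the run is never abandoned.

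Let $t$ be the number of vertices deleted in the phase.

\begin{claim}
We have $j\le t$.
\end{claim}
\begin{proof}
The final witness, together with the $t$ deleted vertices, is a solution avoiding $r$ for the instance at the start of the phase. Its root component is the final set $S$, and all neighbours of $S$ were deleted in the phase. The claim follows from the choice of $j$.
\end{proof}

\begin{claim}
The phase contains at most $12h^2t$ answers keep, including the one for $r$.
\end{claim}
\begin{proof}
The flat $F$ takes at most $h$ values. Consider a stretch in which it is constant and $t'$ vertices are deleted. A deletion lowers the LP value by at most $1$, since a solution for $G-v$ extends to $G$ by setting $z_v=1$. Enlarging $U$ never lowers the value. Keeping a vertex in Rule~2 raises it by at least $\frac12$, by Lemma~\ref{lem:lp}. The value is between $0$ and $jh$ whenever Rule~2 applies. So Rule~2 keeps at most $2jh+2t'+1$ vertices in the stretch, and at most
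\[
a:=2jh^2+2t+h
\]
vertices in the phase.

Keeping $u$ in Rule~4 leaves the LP value unchanged and leads to a state with an essential vertex. It is therefore followed at once by Rule~2, which applies at most $a+t$ times. The total number of answers keep is at most
\[
1+a+(a+t)=4jh^2+5t+2h+1\le12h^2t,
\]
where we used $1\le j\le t$.
\end{proof}

Summing the two claims over all phases proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The case $p=0$ is a satisfiability test, so let $p\ge1$. A run is determined by its sequence of integers $j$ and its sequence of answers. There are at most $2^p$ sequences of positive integers with sum at most $p$. The run of Lemma~\ref{lem:run} has at most $13h^2p$ answers, of which at most $p$ are delete. After padding to length exactly $13h^2p$, the number of such sequences is at most
\[
\sum_{i\le p}\binom{13h^2p}{i}\le(13e\,h^2)^p .
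\]
We try all pairs of sequences. There are at most $(26e\,h^2)^p\le(9h)^{2p}$ of them.
\end{proof}

\subsection{Implications}\label{sec:impl}

\begin{corollary}
Let $c$ be a constant. If the permutations of an instance generate a group of order at most $2^{\log^c|\Sigma|}$, then the instance can be solved in time $O^*(p^{O(p)})$.
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:alg} and the inequality $(\ln n)^s\le s^s\,n$, valid for all $n,s\ge1$.
\end{proof}

This covers affine and projective groups over finite fields. It also covers almost all primitive groups. Mar\'oti~\cite{Maroti} showed that a primitive group of degree $n$ has order below $n^{1+\lfloor\log_2n\rfloor}$, unless it is one of four Mathieu groups or lies between $A_t^s$ and $S_t\wr S_s$ in the product action on $k$-subsets.

We turn to the oracle model. In \textsc{Min-2-Lin}$(K)$ we are given equations $ax+by=c$ over a field $K$, and wish to make them solvable by deleting at most $p$ equations, or at most $p$ variables.

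\begin{corollary}
Over any field $K$, both versions of \textsc{Min-2-Lin}$(K)$ can be solved deterministically in $O^*(18^{2p})$ time and field operations.
\end{corollary}
\begin{proof}
Solvability is unchanged by a field extension, so we may assume that $|K|>2$. Let $\Gamma$ be the group of maps $x\mapsto sx+s'$ with $s\neq0$. Its nonempty flats are $K$ and the single points, so $h=2$. An equation with two nonzero coefficients is an edge. An equation that forces one variable to a value is a loop whose label has that value as its only fixed point. Equations without variables are dealt with directly.
\end{proof}

The algorithm only handles labels of walks of linear length, so over $\mathbb Q$ all numbers have polynomial size. In the same way, constraints $y=Mx+b$ with $x,y\in K^d$ and $M$ invertible have height at most $d+1$.

As a last example, suppose that the edges carry vectors of $K^N$. We wish to delete $p$ vertices so that, in each component, the labels of the closed walks span a space of dimension at most $d$. Let $K^N$ act by translation on the disjoint union of the quotients $K^N/W$ with $\dim W\le d$. The nonempty flats correspond to subspaces of dimension at most $d$, so the problem can be solved in time $O^*((9d+9)^{2p})$. Special cases are bounding the number of terminals per component and bounding the cyclomatic number of each component.

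\section{Lower bounds}

\subsection{Minimal families without a fixed point}\label{sec:helly}

Call $K\subseteq\Gamma$ \emph{critical} if $\Fix(K)=\emptyset$ and $\Fix(K')\ne\emptyset$ for every proper subset $K'$ of $K$. For $g\in K$ let $\omega(g)$ be a label fixed by all members of $K$ other than $g$. These labels are distinct, so $|K|\le|\Sigma|$.

A \emph{binary CSP} has variables with domain $[d]=\{1,\dots,d\}$. Each constraint consists of two distinct variables and a list of allowed pairs.

\begin{lemma}\label{lem:gadget}
Given a critical set $K$ with $|K|\ge d^2+d$, a binary CSP with domain $[d]$ and $m$ constraints reduces in polynomial time to either version of \ULC{} over $\Gamma$ with $p=4m$.
\end{lemma}

\begin{proof}
Choose distinct members $a_i$ and $b_{i,i'}$ of $K$, for $i,i'\in[d]$. All edges in the construction carry the identity, except for loops, which carry members of $K$. A component is then satisfiable if and only if some member of $K$ occurs on none of its loops.

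Create a \emph{hub} for each variable and for each constraint. The hub of a variable has a loop for every member of $K$ except $a_1,\dots,a_d$. The hub of a constraint has a loop for every member of $K$ except those $b_{i,i'}$ for which $(i,i')$ is allowed. In the edge version, each of these loops is repeated $p+1$ times. In the vertex version, each hub is a clique of $p+1$ twins, each with all the loops and all the outside neighbours of the hub.

Let $x$ be one of the two variables of a constraint $c$. Let $B_i$ be the set of elements $b$ that belong to allowed pairs of $c$ giving $x$ the value $i$. Join the hub of $x$ to the hub of $c$ by two new paths, whose interior vertices carry one loop each. Starting from $x$, the loops appear in the orders
\[
B_1,a_1,B_2,a_2,\dots,B_d,a_d\qquad\text{and}\qquad B_d,a_d,B_{d-1},a_{d-1},\dots,B_1,a_1 ,
\]
with each $B_i$ listed in any order. There are $4m$ paths in total.

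Suppose that the CSP has a satisfying assignment. On each path that starts at a variable of value $i$, delete the vertex carrying $a_i$, or in the edge version the edge just before it. The component of that variable has no loop $a_i$. On both paths, the loops of $B_i$ are cut off from the constraint. So the component of a constraint has no loop for the pair used by the assignment. Every component is therefore satisfiable.

Conversely, consider a solution of size at most $4m$. A variable hub and a constraint hub together carry all of $K$, so they lie in different components. Hence each path loses exactly one interior vertex or one edge, and nothing else is deleted. The component of each variable $x$ misses some $a_i$, and we give $x$ the value $i$. The component of each constraint $c$ misses the element $b$ of some allowed pair.

Let $x$ be a variable of $c$, with value $i$, and let $b\in B_{i'}$. On each of the two paths, the loop $a_i$ is not on the side of $x$, and the loop $b$ is not on the side of $c$. As the path is cut only once, $b$ precedes $a_i$. The first path gives $i'\le i$ and the second gives $i'\ge i$. So the allowed pair agrees with the assignment on both of its variables.
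\end{proof}

In the symmetric group on $2s$ labels, $s$ disjoint transpositions form a critical set. An $O^*(C^p|\Sigma|^{o(p)})$-time algorithm for \ULC{} would therefore solve binary CSPs with $m$ constraints in time $O^*(C^{4m}d^{o(m)})$. Whether such a running time is possible is closely tied to the question left open by Marx~\cite{Marx}, whose lower bound loses a logarithmic factor in the exponent.

\subsection{Large transitive groups have large critical sets}

\begin{lemma}\label{lem:critical}
Let $\Gamma$ be a transitive permutation group on $n\ge2$ labels, and let $\eta$ be the largest size of a critical subset of $\Gamma$. Then $\log|\Gamma|=O(\eta^2\log^3n)$.
\end{lemma}

\begin{proof}
Critical sets exist, since $\Fix(\Gamma)=\emptyset$. Say that a tuple of labels \emph{determines} a label $\beta$ if every element of $\Gamma$ that fixes all entries of the tuple also fixes $\beta$. Let $\pi_L$ be the probability that a uniformly random tuple in $\Sigma^L$ determines $\beta$. By transitivity, $\pi_L$ does not depend on $\beta$.

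\begin{claim}\label{cl:small}
If $\pi_L>\frac12$, then $\log_2|\Gamma|\le L\lceil\log_2n\rceil\log_2n$.
\end{claim}
\begin{proof}
Take $\ell=\lceil\log_2n\rceil$ independent random tuples. A given label is determined by none of them with probability less than $1/n$. So there is a choice for which every label is determined by one of them. Then only the identity fixes all $\ell L$ entries. An element of $\Gamma$ is thus specified by the images of these entries, and $|\Gamma|\le n^{\ell L}$.
\end{proof}

\begin{claim}\label{cl:large}
If $\pi_L\le\frac12$, then $\eta^2\ge L/(2\ln 2n)$.
\end{claim}
\begin{proof}
Let $T$ be uniform in $\Sigma^L$. For a label $\beta$, let $f_\beta(T)$ be the Hamming distance from $T$ to the set of tuples that do not determine $\beta$. Changing one entry changes $f_\beta$ by at most $1$. By McDiarmid's inequality~\cite{McDiarmid}, each of the events $f_\beta\ge\mathbb Ef_\beta+s$ and $f_\beta\le\mathbb Ef_\beta-s$ has probability at most $e^{-2s^2/L}$.

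Since $f_\beta=0$ with probability at least $\frac12$, the second bound gives $\mathbb Ef_\beta\le\sqrt{(L\ln2)/2}$. Apply the first bound with $s=\sqrt{(L\ln2n)/2}$. With probability at least $1-1/(2n)$ we get
\[
f_\beta(T)\le\Delta:=\sqrt{2L\ln2n}.
\]
Fix a tuple $T$ for which this holds for all $n$ labels $\beta$.

For each $\beta$ there is then an element $g_\beta\in\Gamma$ that moves $\beta$ and moves the entries of $T$ in at most $\Delta$ positions. The elements $g_\beta$ have no common fixed point, so some subset of them is critical. That subset must move the entry in each of the $L$ positions. It therefore has at least $L/\Delta$ members.
\end{proof}

Take $L=\lfloor2\eta^2\ln2n\rfloor+1$. Claim~\ref{cl:large} shows that $\pi_L>\frac12$, and Claim~\ref{cl:small} gives the lemma.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let the list be a largest critical set, of size $\eta\le n$. By Lemma~\ref{lem:critical}, for a small enough constant $c$, every domain size $d\ge1$ allowed by the theorem satisfies $d^2+d\le2d^2\le\eta$. Apply Lemma~\ref{lem:gadget}.
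\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
In the first case, Theorem~\ref{thm:alg} applies with $h\le n^{o(1)}$. For each $p$ there is thus an $n_0(p)$ such that $(9h)^{2p}\le n$ whenever $n\ge n_0(p)$. For smaller $n$, the quantity $(9h)^{2p}$ is bounded by a function of $p$.

In the second case, we reduce from $k$-\textsc{Clique} on a graph with $d$ vertices. This is a binary CSP with $\binom k2$ constraints and domain size $d$. The class has a member with $\log_2|\Gamma|\ge d^5$ and degree $n\le d^{O(1)}$. For large $d$ we have $c\,(\log|\Gamma|/\log^3n)^{1/4}\ge d$. So Theorem~\ref{thm:hard} gives an equivalent instance with $p=4\binom k2$. The advice is the list of at most $n$ permutations, which depends only on $d$.
\end{proof}

\section{Conclusions and open problems}

The cost of guessing labels in LP-branching is governed by the height of the group and not by the number of labels. For transitive groups, the height, the size of the largest critical set, and $\log|\Gamma|$ are polynomially related up to logarithmic factors in the degree. This is why the upper and lower bounds meet.

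Several questions remain. For intransitive groups, the height can be large while the problem is trivial, for instance when there is a global fixed point. What is the right invariant there? Can the base $(9h)^2$ be reduced to $O(h)$, and to $4$ for regular actions? Is there a variant of Lemma~\ref{lem:shrink} for constraints that are not bijections, such as the modular equations of~\cite{DJOOW26}? Finally, the methods of~\cite{IYY} suggest that the ellipsoid method can be avoided, and it would be good to have an algorithm whose running time is linear in the size of the graph.

\end{document}
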